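\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\title{An Elementary Parameterized Algorithm for\\
Matching Integer Programs with Additional Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider integer linear programs (ILPs) in which all but $p$ columns of the constraint matrix have $1$-norm at most $2$. For $p=0$ this is the generalized matching problem. Lassota and Ligthart proved that the general case is fixed-parameter tractable (FPT) in $p$. We give a short proof of their theorem, for arbitrary coefficients, linear objectives and variable bounds. Our algorithm only calls solvers for two special cases of the theorem: generalized matching, and explicitly given ILPs in $p$ variables. The proof does without gadget reductions, jump systems, the matching polytope, and the equivalence of optimization and separation.

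It has three steps: (i) the optimal cost of a generalized matching is convex when one right-hand side entry moves in steps of $2$; (ii) hence $m+1$ matching computations, where $m$ is the number of rows, yield a subgradient that is valid on a whole parity class; (iii) once the $p$ additional variables are fixed modulo $4p$, a cutting-plane method can use these subgradients by querying averages of $2p$ remaining candidates.
\end{abstract}

\section{Introduction}

An integer linear program (ILP) is a problem
\begin{equation}
    \min\bigl\{c^\top x\bigm\vert Ax=b,\ l\le x\le u,\ x\in\Z^n\bigr\}
    \label{ilp:general}\tag{G}
\end{equation}
with integral data, where entries of $l$ may be $-\infty$ and entries of $u$ may be $\infty$. Solving it means returning an optimal solution, reporting infeasibility, or returning a feasible solution together with an improving ray. We write $L$ for the binary encoding length of an instance and $\|A\|_1$ for the largest $1$-norm of a column of $A$.

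The problem is NP-hard, but two classical restrictions are tractable. The first is the generalized matching problem of Edmonds and Johnson~\cite{EJ}. The second is integer programming with few variables.

\begin{theorem}[Theorem 36.1 in~\cite{Sch03}]\label{thm:matching}
    There is a polynomial time algorithm for the instances of ILP~\eqref{ilp:general} with $\|A\|_1\le2$.
\end{theorem}

\begin{theorem}[Lenstra~\cite{Len}, Kannan~\cite{Kan}]\label{thm:lenstra}
    Given an integral system $Bw\le d$ in $p$ variables that defines a bounded set, and an integral linear objective, one can find an optimal integer solution, or decide that there is no integer solution, in deterministic time $p^{\O(p)}L^{\O(1)}$.
\end{theorem}

Both are special cases of
\begin{equation}
    \min\bigl\{a^\top y+c^\top x\bigm\vert Ty+Mx=b,\ e\le y\le g,\ l\le x\le u,\ (y,x)\in\Z^{p+n}\bigr\},
    \label{ilp:tall}\tag{T}
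\end{equation}
where $T\in\Z^{m\times p}$ is arbitrary, $M\in\Z^{m\times n}$ satisfies $\|M\|_1\le2$, and the bounds may again be infinite. The first is the case $p=0$, and the second arises when $x$ consists of slack variables. The main theorem of Lassota and Ligthart~\cite{LL} states that ILP~\eqref{ilp:tall} is FPT in $p$.

They give two proofs. Both start with a chain of gadget reductions to perfect $b$-matching in a simple graph, and both guess the parity of $y$. The first shows that the matching cost is an SBO jump M-convex function and deduces Jensen's inequality on each parity class. It then builds a separation oracle with the ellipsoid method~\cite{GLS} and runs an integer programming algorithm in the oracle model. The second proof~\cite[Appendix~B]{LL}, which follows Eisenbrand and Rothvoss~\cite{ER}, is the shortest we know of. It combines the inequality description of the $b$-matching polytope, the odd cut algorithm of Padberg and Rao~\cite{PR}, and the ellipsoid method to solve a mixed integer program with exponentially many constraints.

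Convexity on residue classes has since been developed further. Ligthart~\cite{Lig} gave a general framework in which a penalized value function is minimized with the algorithm of Veselov et al.~\cite{VGZC} for discrete convic functions. Kouteck\'y, Lassota and Ligthart~\cite{KLL}, and independently Jansen, Ohnesorge and Wambsganz~\cite{JOW}, showed that midpoint convexity in all directions of a dilated lattice suffices for this approach. Liu~\cite{Liu} extended the Jensen inequality of~\cite{LL} to all jump M-convex functions, using the convolution theorem of Kobayashi, Murota and Tanaka~\cite{KMT}.

\subsection{Contributions}

We derive the theorem of Lassota and Ligthart directly from its two classical special cases.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
    ILP~\eqref{ilp:tall} can be solved in deterministic time $p^{\O(p)}L^{\O(1)}$. In particular, it is fixed-parameter tractable in $p$.
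\end{restatable}

Apart from Theorems~\ref{thm:matching} and~\ref{thm:lenstra}, the proof cites only the textbook bound on the size of integer solutions. It works with the given matrix $M$, whatever its signs, loops and capacities, and all it proves about matchings is one inequality along a coordinate axis. The simplification comes from asking for cuts only at integer points. There, the matching algorithm itself computes them, so that no polytope has to be described or separated.

Several ingredients have precedents. Guessing remainders goes back to Cslovjecsek et al.~\cite{CKLPP}, and penalizing violated constraints is done as in~\cite{Lig}. Lemma~\ref{lem:axis} is a classical alternating path argument and a one-dimensional case of the exchange property studied by Murota~\cite{Mur}. The closest precedent of Lemma~\ref{lem:subgradient} is Liu's proof that supporting affine functions exist, which also adds one coordinate at a time~\cite[Proposition~3.1]{Liu}. Liu computes such a function from a system of up to $3^m-1$ inequalities. We observe that each step of the induction is a single generalized matching problem, which gives a polynomial time procedure in the style of sequential lifting~\cite{Pad} and removes the need for the convolution theorem.

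FPT algorithms that query only integer points are also known, see~\cite{VGZC} and~\cite[Theorem~3.5]{AH}. Lemma~\ref{lem:cover} replaces them by a short volume argument. It combines three existing ideas: cutting planes under a known remainder modulo $\O(p)$, from Dadush, Eisenbrand and Rothvoss~\cite{DER}; convex minimization through a linear integer programming oracle, from Oertel, Wagner and Weismantel~\cite{OWW}; and the greedy choice of chords of Betke and Henk~\cite{BH}.

The results of~\cite{LL} on additional constraints are not treated here.

\section{Technical Overview}

After making all bounds finite, we move the equations of ILP~\eqref{ilp:tall} into the objective as a penalty. It then remains to minimize $F(y)=a^\top y+f(b-Ty)$ over the integer points of a box in $\R^p$, where $f$ is the value function of a generalized matching problem that is feasible for every right-hand side.

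At a point $z$, we want prices $\pi\in\Z^m$ with $f(z+2s)\ge f(z)+\pi^\top s$ for all $s\in\Z^m$. The marginal costs of the individual rows do not work. For $f(z)=|z_1-z_2|$ and $z=0$, both equal $2$, although $f(2,2)=0$. We therefore price the rows one after another. Once a row has its price, we allow its right-hand side to change in steps of $2$ at that price. This adds a column of $1$-norm $2$, so the next marginal cost is again the value of a generalized matching problem. In the example, the result is $\pi=(2,-2)$.

The prices at an integer point $q$ give a halfspace through $q$ in which no point of the same parity beats $q$. To make progress, $q$ should lie deep inside the convex hull of the remaining candidates, and a convex set need not contain a deep integer point. However, if all candidates agree modulo $4p$, then every average of $2p$ of them is integral and has the right parity. We find a deep point of this form by solving $2p$ explicit ILPs.

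\section{Reduction to finite bounds}

The following standard fact combines Theorem~17.1 in~\cite{Sch86} with Hadamard's determinant bound.

\begin{theorem}[\cite{Sch86}]\label{thm:size}
    Given an integral system of linear inequalities, one can compute in polynomial time a positive integer $R$ such that the convex hull of its integer solutions equals $\conv V+\cone U$ for finite sets $V,U$ of integer vectors of $\infty$-norm at most $R$.
\end{theorem}

\begin{lemma}\label{lem:finite}
    Solving ILP~\eqref{ilp:tall} reduces in polynomial time to solving two instances with the same matrices $T,M$ and finite bounds.
\end{lemma}

\begin{proof}
    Apply Theorem~\ref{thm:size} to the constraints of~\eqref{ilp:tall}. For the first instance, restrict all variables to $[-R,R]$. This keeps $V$, so the instance is feasible if and only if~\eqref{ilp:tall} is. Assume that it is, and let $(y,x)$ be its optimum.

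    For the second instance, replace $b$ and all finite bounds of~\eqref{ilp:tall} by zero, and the bounds $\pm\infty$ by $\pm R$. Its solutions are recession directions of~\eqref{ilp:tall}, and they include $0$ and all of $U$. If its optimal value is negative, we have an improving ray from $(y,x)$. Otherwise no vector in $U$ has negative cost. Then some point of $V$ is optimal for~\eqref{ilp:tall}, and hence so is $(y,x)$.
\end{proof}

\section{Few additional variables}

We now prove three lemmas and combine them into the main theorem.

\thmmain*

Throughout, $\chi_i$ is the $i$-th unit vector, and congruences and signs of vectors are taken coordinatewise.

\subsection{Subgradients from matching computations}

\begin{definition}
    A \emph{matching function} is a function $f\colon\Z^m\to\Z$ given by
    \[
        f(z)=\min\bigl\{c^\top x\bigm\vert Mx=z,\ l\le x\le u,\ x\in\Z^n\bigr\},
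    \]
    where $\|M\|_1\le2$, the bounds may be infinite, and the minimum exists for every $z\in\Z^m$. It is \emph{$\lambda$-Lipschitz} if $|f(z)-f(z')|\le\lambda\|z-z'\|_1$ for all $z,z'\in\Z^m$.
\end{definition}

The first lemma is the only place where we look at the structure of matchings.

\begin{lemma}\label{lem:axis}
    Every matching function $f$ satisfies $f(z-2\chi_i)+f(z+2\chi_i)\ge2f(z)$ for all $z\in\Z^m$ and $1\le i\le m$.
\end{lemma}

\begin{proof}
    Let $x^-$ and $x^+$ be optimal for $z-2\chi_i$ and $z+2\chi_i$, and let $d=x^+-x^-$. For each $j$, take $|d_j|$ copies of the signed column $\sign(d_j)M_{\cdot,j}$. Write each copy as a sum of at most two signed unit vectors, called its \emph{ends}. All ends together sum to $Md=4\chi_i$. We can thus group them into pairs of opposite vectors, leaving exactly four ends unpaired, each equal to $\chi_i$.

    Form a multigraph whose nodes are the copies, with one edge for each pair. A connected component with $k$ nodes has at most $2k$ ends and at least $k-1$ pairs, so it has at most two unpaired ends. Hence one or two components together have exactly two unpaired ends, and their copies sum to $2\chi_i$. Let $d'_j$ be $\sign(d_j)$ times the number of these copies that come from column $j$.

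    Then $Md'=2\chi_i$, so $x^-+d'$ and $x^+-d'$ both solve $Mx=z$. Both lie coordinatewise between $x^-$ and $x^+$, so they respect the bounds. Their total cost is $c^\top x^-+c^\top x^+$, which is therefore at least $2f(z)$.
\end{proof}

Because Lemma~\ref{lem:axis} holds for all matching functions, we can reapply it after adding columns.

\begin{lemma}\label{lem:subgradient}
    Given a $\lambda$-Lipschitz matching function $f$ and $z\in\Z^m$, one can compute, by solving $m+1$ generalized matching problems, a vector $\pi\in\Z^m$ with $\|\pi\|_\infty\le2\lambda$ such that
    \[
        f(z+2s)\ge f(z)+\pi^\top s\qquad\text{for all }s\in\Z^m.
    \]
\end{lemma}

\begin{proof}
    Let $f_0=f$, and for $i=1,\dots,m$ define
    \[
        \pi_i=f_{i-1}(z+2\chi_i)-f(z),
        \qquad
        f_i(w)=\inf_{k\in\Z}\bigl(f_{i-1}(w+2k\chi_i)-k\pi_i\bigr).
    \]
    The ILP for $f_i$ is the ILP for $f_{i-1}$ with one more free integer variable $k$, which has column $-2\chi_i$ and cost $-\pi_i$. We show by induction that $f_i$ is a $\lambda$-Lipschitz matching function with $f_i(z)=f(z)$.

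    Suppose that this holds for $f_{i-1}$. Then $|\pi_i|\le2\lambda$. By Lemma~\ref{lem:axis}, the sequence $k\mapsto f_{i-1}(z+2k\chi_i)-k\pi_i$ is convex. It takes the value $f(z)$ at both $k=0$ and $k=1$, so this value is its minimum, and $f_i(z)=f(z)$. Now $f_i$ is an infimum of $\lambda$-Lipschitz functions that is finite at $z$. It is therefore finite everywhere and $\lambda$-Lipschitz. All values are integers, so the infimum is attained, which completes the induction.

    Unrolling the recursion gives $f(z)=f_m(z)=\min_{s\in\Z^m}\bigl(f(z+2s)-\pi^\top s\bigr)$, as required. We computed the value $f(z)$ and one further value for each $\pi_i$.
\end{proof}

\subsection{Cutting planes through integer points}

The next lemma is purely geometric. Let $p,R,\Gamma$ be positive integers, and let $Y$ be the set of integer points of a box with integral bounds inside $[-R,R]^p$. Suppose that an oracle answers each query $q\in Y$ with a vector $\gamma\in\Z^p$ satisfying $\|\gamma\|_1<\Gamma$. We say that the query \emph{covers} the points $y\in Y$ with
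\[
    y\equiv q\pmod2\qquad\text{and}\qquad\gamma^\top y\ge\gamma^\top q.
\]

\begin{lemma}\label{lem:cover}
    One can cover all of $Y$ with at most $(4p)^pN$ queries, where $N=1+2p^{p+1}\ln((R+1)\Gamma)$. The time spent outside the oracle is $p^{\O(p)}$ times a polynomial in $\log(R\Gamma)$.
\end{lemma}

\begin{proof}
    We treat each remainder $r\in\{0,\dots,4p-1\}^p$ separately, starting from the set of candidates $C=Y\cap(r+4p\Z^p)$. While $C$ is nonempty, we query a point $q\in Y$ with $q\equiv r\pmod2$ and add the constraint $\gamma^\top y\le\gamma^\top q-1$ to the description of $C$. This removes only covered points. After substituting $y=r+4pw$, optimizing a linear function over $C$ is an explicit ILP in $p$ variables. We measure progress by the volume of
    \[
        K=\conv(C)+[-1/\Gamma,1/\Gamma]^p.
    \]

    \emph{Choosing the query.} For $j=1,\dots,p$, choose a nonzero $h_j\in\Z^p$ orthogonal to $d_1,\dots,d_{j-1}$. Compute a maximizer $y_j^+$ and a minimizer $y_j^-$ of $h_j^\top y$ over $C$, and set
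    \[
        v_j^\pm=y_j^\pm\pm\sign(h_j)/\Gamma,\qquad d_j=v_j^+-v_j^-.
    \]
    The points $v_j^+$ and $v_j^-$ maximize and minimize $h_j^\top y$ over $K$. Thus $h_j^\top d_j$ is the width of $K$ in direction $h_j$, which is positive. We query
    \[
        q=\frac1{2p}\sum_{j=1}^p(y_j^++y_j^-)=\frac1{2p}\sum_{j=1}^p(v_j^++v_j^-).
    \]
    As an average of $2p$ points of $Y\cap(r+4p\Z^p)$, it lies in $Y\cap(r+2\Z^p)$.

    \emph{The query is deep.} Let $H$ be the matrix with rows $h_j^\top$ and $D$ the matrix with columns $d_j$. Then $HD$ is triangular with diagonal entries $h_j^\top d_j>0$, and $H$ maps $K$ into a box with these side lengths. Hence $|\det H|\vol K\le\det(HD)$, that is, $\vol K\le|\det D|$. By convexity, $K$ contains the average of the $p$ segments $[v_j^-,v_j^+]$, which is the parallelepiped
    \[
        Z=q+\tfrac1pD\bigl[-\tfrac12,\tfrac12\bigr]^p.
    \]
    It is symmetric about $q$ and has volume $p^{-p}|\det D|\ge p^{-p}\vol K$.

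    \emph{Progress.} The surviving candidates satisfy $\gamma^\top y\le\gamma^\top q-1$. Since $\|\gamma\|_1<\Gamma$, the new set $K$ lies in the part of the old one where $\gamma^\top y<\gamma^\top q$. By symmetry, this part misses at least half of $Z$. Each query therefore multiplies $\vol K$ by at most $1-1/(2p^p)$. Initially $\vol K\le(2R+2)^p$, and $\vol K\ge(2/\Gamma)^p$ as long as $C$ is nonempty. So $C$ is empty after at most $N$ queries.

    The vectors $\Gamma d_j$ are integral with entries of absolute value at most $2R\Gamma+2$. Gaussian elimination thus finds each $h_j$ with encoding length polynomial in $p$ and $\log(R\Gamma)$. Every round solves $\O(p)$ ILPs with at most $2p+N$ constraints, so Theorem~\ref{thm:lenstra} gives the running time.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Theorem~\ref{thm:matching} we may assume that $p\ge1$. By Lemma~\ref{lem:finite} we may assume that all bounds lie in $[-R,R]$ for a positive integer $R$ of polynomial encoding length. We also assume $e\le g$ and $l\le u$, as the instance is infeasible otherwise. Put $\lambda=2R\|(a,c)\|_1+1$ and $Y=\{y\in\Z^p:e\le y\le g\}$, and define
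    \[
        f(z)=\min\bigl\{c^\top x+\lambda\|z-Mx\|_1\bigm\vert l\le x\le u,\ x\in\Z^n\bigr\},
        \qquad
        F(y)=a^\top y+f(b-Ty).
    \]
    As a minimum of finitely many $\lambda$-Lipschitz functions, $f$ is finite and $\lambda$-Lipschitz. It is a matching function, because the penalty can be expressed by nonnegative variables with columns $\pm\chi_i$ and cost $\lambda$.

    Within the bounds, the original objective varies by less than $\lambda$, while an integer point that violates $Ty+Mx=b$ pays a penalty of at least $\lambda$. It thus suffices to find a minimizer $y$ of $F$ over $Y$, together with an $x$ attaining $f(b-Ty)$. If $Ty+Mx=b$, then $(y,x)$ is optimal for~\eqref{ilp:tall}, and otherwise~\eqref{ilp:tall} is infeasible.

    To minimize $F$, we run Lemma~\ref{lem:cover} with the following oracle. On a query $q\in Y$, apply Lemma~\ref{lem:subgradient} to $f$ at $z=b-Tq$ and answer $\gamma=2a-T^\top\pi$. This takes polynomial time by Theorem~\ref{thm:matching}, and we can take $\Gamma=2\|a\|_1+2\lambda\sum_{i,j}|T_{ij}|+1$. If the query covers $y$, then $y=q+2v$ for some $v\in\Z^p$ with $\gamma^\top v\ge0$, and so
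    \[
        F(y)=a^\top q+2a^\top v+f(z-2Tv)\ge F(q)+\gamma^\top v\ge F(q).
    \]
    Every point of $Y$ is covered, so the queried point with the least value of $F$ minimizes $F$ over $Y$. Since $\log(R\Gamma)$ is polynomial in $L$, the total running time is $p^{\O(p)}L^{\O(1)}$.
\end{proof}

\section{Concluding notes and open problems}

We reduced ILP~\eqref{ilp:tall} to $p^{\O(p)}L^{\O(1)}$ instances of its two classical special cases. Lassota and Ligthart remark that their method reaches the better parameter dependence $(\log p)^{\O(p)}$ when it is run with the randomized algorithm of Reis and Rothvoss~\cite{RR}. Our argument does not recover this refinement, as both the number of remainders and the number of rounds in Lemma~\ref{lem:cover} grow like $p^{\Theta(p)}$ in our analysis. Is there an equally simple reduction with $2^{\O(p)}L^{\O(1)}$ calls?

They also ask for a combinatorial separation algorithm for their polyhedral model of the matching cost. Lemma~\ref{lem:subgradient} gives supporting hyperplanes of the penalized cost at integer points, which is all that Theorem~\ref{thm:main} needs. We do not know whether the same row-by-row procedure can be adapted to fractional points.

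\end{document}
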